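# Nonpositive holomorphic sectional curvature on solvmanifolds forces Chern flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a compact solvmanifold with an invariant complex structure, every Hermitian metric of nonpositive Chern holomorphic sectional curvature is Chern flat. The metric need not be invariant, the curvature need not be constant, and the dimension and derived length are arbitrary. In particular, the zero case of the constant holomorphic sectional curvature conjecture, which is false for general compact manifolds, holds on all such solvmanifolds. We also prove the full conjecture, for arbitrary metrics, on nilmanifolds, on two-step solvmanifolds and on further classes.

## 1. Introduction

Let $R$ be the Chern curvature of a Hermitian metric, and let $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ be its holomorphic sectional curvature.

**Conjecture.** A compact Hermitian manifold with $H\equiv c$ is Kähler if $c\neq0$, and Chern flat if $c=0$.

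### Known results

The conjecture holds for surfaces, by Balas–Gauduchon [BG] and Apostolov–Davidov–Muškarov [ADM]. It holds for threefolds, by Qin–Tian [QT1] for $c\ne0$ and Chen–Zheng [CZ1] for $c=0$. Qin and Tian proved it in every dimension for $c<0$ [QT2], and for $c=0$ in Fujiki's class [QT1]. They also gave counterexamples with $c=0$ in every dimension $n\ge7$ [QT1]. The zero case is therefore now a question about which non-Kähler manifolds are rigid.

In this paper a *solvmanifold* is a compact quotient $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left-invariant complex structure $J$, and $\Gamma\subset G$ is a lattice. It is a *nilmanifold* if $G$ is nilpotent.

Li and Zheng [LZ] proved the conjecture for invariant metrics on nilmanifolds and posed the problem for other Lie groups. Later work treats solvable groups with $J$-invariant commutator (Huang–Zheng [HZ]), groups with an abelian ideal of codimension two (Chen–Zheng [CZ2]), and two-step solvmanifolds (Guan–Guo [GG]). To my knowledge, all these results assume that the metric is invariant and that $H$ is constant.

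### New results

The main theorem removes both assumptions, as well as the restrictions on the solvable group.

**Theorem A.** *Every Hermitian metric with $H\le0$ on a solvmanifold $\Gamma\backslash G$ is Chern flat. If such a metric exists, then a left-invariant one exists. If moreover $G$ is nilpotent, then $(G,J)$ is a complex Lie group.*

This is a Hermitian counterpart, for solvmanifolds, of the theorem that a compact nonpositively curved Riemannian manifold with solvable fundamental group is flat [Yau].

Write $\mathfrak g$ for the Lie algebra of $G$, and put $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

**Theorem B.** *A solvmanifold carries no Hermitian metric with $H>0$ in each of the following cases:*

(a) *every $\operatorname{ad}x$, $x\in\mathfrak g$, has purely imaginary spectrum, as happens when $G$ is nilpotent;*

(b) $\mathfrak g'+J\mathfrak g'\neq\mathfrak g$;

(c) *$\mathfrak g'$ is abelian.*

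**Corollary C.** *Let $h$ be any Hermitian metric with $H\equiv c$ on a solvmanifold. Suppose that $c\le0$, or that one of (a), (b), (c) holds. Then $c=0$ and $h$ is Chern flat.*

I do not settle the case $c>0$ on the solvmanifolds outside Theorem B, nor the case of non-solvable groups.

Compactness is necessary in Theorem A, because complex hyperbolic space is a solvable group with a left-invariant metric. Compact ball quotients show that local homogeneity alone is not enough.

### Method

Averaging produces an invariant metric with $H\le0$, though it need not preserve constancy of $H$ (§2). This metric assigns a degree to each root of $\mathfrak g$ (§3). We show that every invariant holomorphic line subbundle of the tangent bundle has degree at most zero, and is parallel if the degree is zero (§4). The lattice then forces all roots to have degree zero, and the invariant metric is flat (§5). Finally we show that the original metric has the same Chern connection (§6). Theorem B is proved in §7.

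## 2. Averaging

Hermitian products are linear in the first variable. We use
$$R(U,W)=[\nabla_U,\nabla_W]-\nabla_{[U,W]},\qquad R(X,\bar Y,Z,\bar W)=\langle R(X,\bar Y)Z,W\rangle .$$
For a holomorphic curve $\gamma(t)$, the velocity $\gamma'$ is a holomorphic section of $\gamma^*T^{1,0}$. Hence
$$\partial_t\partial_{\bar t}|\gamma'|^2=|\nabla_t\gamma'|^2-R(\gamma',\overline{\gamma'},\gamma',\overline{\gamma'}).\tag{1}$$
Every tangent vector is the initial velocity of a holomorphic germ with $\nabla_t\gamma'(0)=0$: choose the second Taylor coefficient to cancel the Christoffel term. This proves the following standard fact.

**Lemma 1.** *A Hermitian metric has $H\le0$ if and only if $|\gamma'|^2$ is subharmonic for every holomorphic curve $\gamma$.*

The next lemma combines Belgun's symmetrization [Be] with Wu's observation that the condition $H\le 0$ is preserved under sums [Wu]. A group with a lattice is unimodular, so $\Gamma\backslash G$ has a right-invariant probability measure $dx$.

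**Lemma 2.** *If $\Gamma\backslash G$ has a Hermitian metric $h$ with $H\le0$, then $G$ has a left-invariant Hermitian metric $g$ with $H\le0$.*

*Proof.* Lift $h$ to $G$. Each left translation $L_x$ is holomorphic, and $L_x^*h$ depends only on $\Gamma x$. Put
$$g=\int_{\Gamma\backslash G}L_x^*h\,dx.$$
Then $L_y^*g=\int L_{xy}^*h\,dx=g$. For a holomorphic curve $\gamma$, the function
$$|\gamma'|_g^2=\int|(L_x\circ\gamma)'|_h^2\,dx$$
is an average of subharmonic functions. Apply Lemma 1. ∎

## 3. Invariant metrics, roots and degrees

In §§3–5, $G$ is simply connected and solvable, with a left-invariant complex structure and a left-invariant Hermitian metric.

Let $V=\mathfrak g^{1,0}$, so that $\mathfrak g_{\mathbb C}=V\oplus\bar V$ and both summands are subalgebras. For $Y,Z\in V$ put
$$E_YZ=[\bar Y,Z]^{1,0}.$$
The operator $E_Y$ is complex linear and depends antilinearly on $Y$. We have
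$$[\bar Y,Z]=E_YZ-\overline{E_ZY}.\tag{2}$$
The map $\bar Y\mapsto E_Y$ is the representation of the solvable algebra $\bar V$ on $V\cong\mathfrak g_{\mathbb C}/\bar V$. Below, *module* always means finite-dimensional $\bar V$-module.

On left-invariant $(1,0)$-fields, the Chern connection is
$$\nabla_{\bar Y}=\bar\partial_{\bar Y}=E_Y,\qquad \nabla_Y=-E_Y^*.$$
By (2), its curvature is
$$R(Z,\bar Y)=[E_Y,E_Z^*]-E^*_{E_YZ}-E_{E_ZY}.\tag{3}$$

**Roots.** By Lie's theorem, $\mathfrak g_{\mathbb C}$ has a complete flag of ideals. The characters by which $\mathfrak g_{\mathbb C}$ acts on the successive quotients are its *roots*. If $\chi$ is a root, so is $\bar\chi(v)=\overline{\chi(\bar v)}$.

An *eigenvector of weight $\chi$* is a nonzero $X\in V$ such that
$$E_YX=\chi(\bar Y)X\qquad\text{for all }Y\in V.$$
Every nonzero submodule of $V$ contains an eigenvector. Since $V$ is a quotient of the module $\mathfrak g_{\mathbb C}$, the weight can always be taken to be a root.

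For a root $\chi$, let $f_\chi:G\to(\mathbb C,+)$ be the homomorphism with differential $\chi$. Define a Hermitian form on $V$ by
$$F_\chi(Y)=-2\operatorname{Re}\chi(\overline{E_YY}).$$
Since $\chi$ vanishes on brackets, (2) gives
$$\chi(E_YY)=\chi(\overline{E_YY}).\tag{4}$$
If a function $\phi$ has left-invariant differential, then $\partial\bar\partial\phi(Y,\bar Y)=-d\phi(\overline{E_YY})$. Together with (4), this gives
$$F_\chi(Y)=\partial\bar\partial(2\operatorname{Re}f_\chi)(Y,\bar Y).\tag{5}$$

**Degrees.** Let $e_1,\dots,e_n$ be a unitary basis of $V$, and put
$$\nu=\sum_iE_{e_i}e_i,\qquad a=-(\nu+\bar\nu)\in\mathfrak g.$$
These vectors do not depend on the basis. The *degree* of a character $\lambda$ of $\bar V$, or of the corresponding one-dimensional module, is
$$\deg\lambda=-2\operatorname{Re}\lambda(\bar\nu).$$
The degree of a root is the degree of its restriction to $\bar V$. By (4),
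$$\deg\chi=\sum_iF_\chi(e_i)=\operatorname{Re}\chi(a).\tag{6}$$
In particular, $\deg\bar\chi=\deg\chi$.

## 4. Holomorphic lines have nonpositive degree

**Proposition 3.** *Suppose $H\le0$, and let $X$ be an eigenvector of weight $\chi$. Then $\deg\chi\le0$. If $\deg\chi=0$, then $E_XX=0$, and $E_Y^*X\in\mathbb CX$ for every $Y\in V$.*

*Proof.* Normalize $|X|=1$. Note that
$$E_XX=\chi(\bar X)X,\qquad F_\chi(X)=-2|\chi(\bar X)|^2.\tag{7}$$
We distinguish two cases, according to whether the curves tangent to $X$ are flat or hyperbolic.

**Case 1: $\chi(\bar X)=0$.**

Define a complex linear map $S:V\to V$ by $SZ=E_Z^*X$. Let $\sigma Z$ be the component of $SZ$ orthogonal to $X$. The component along $X$ has length $|\chi(\bar Z)|=|E_ZX|$. So (3) gives
$$R(Z,\bar Z,X,\bar X)=|\sigma Z|^2+F_\chi(Z).\tag{8}$$

The quartic $Q(Z)=R(Z,\bar Z,Z,\bar Z)$ is nonpositive, while $Q(X)=|\sigma X|^2\ge0$ by (7) and (8). Thus $Q$ has a maximum at $X$. Applying $\partial_t\partial_{\bar t}$ to $Q(X+tZ)$ at $t=0$ gives
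$$R(Z,\bar Z,X,\bar X)+R(X,\bar X,Z,\bar Z)+2\operatorname{Re}R(Z,\bar X,X,\bar Z)\le0.\tag{9}$$

Since $E_XX=0$ and $E_ZX\in\mathbb CX$, formula (3) yields
$$R(X,\bar X)=[E_X,E_X^*],\qquad R(Z,\bar X)X=[E_X,S]Z.$$
Both commutators have trace zero. When we sum (9) over $Z=e_1,\dots,e_n$, the last two terms therefore disappear. By (6) and (8),
$$\deg\chi+\sum_i|\sigma e_i|^2\le0.$$
This proves all the assertions in Case 1.

**Case 2: $\chi(\bar X)\ne0$.**

We prove that $\deg\chi<0$. The argument adapts the continuity method of Griffiths [Gr] and Shiffman [Sh] for targets with $H\le0$.

Put $f=f_\chi$ and $\zeta=e^{-f}X$. The vector field $\zeta$ is holomorphic on $G$, because
$$\bar\partial_{\bar Y}\zeta=e^{-f}\bigl(E_YX-\chi(\bar Y)X\bigr)=0.$$
By (5), the Levi form of $\log|\zeta|^2$ is $-F_\chi$. It suffices to show that $\log|\zeta|$ is plurisubharmonic. Indeed, we then have $F_\chi\le0$, and $F_\chi(X)<0$ by (7), so the trace (6) is negative.

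*The flow of $\zeta$.* Let $\{|t|<\rho\}$ be the largest centered disc on which the holomorphic integral curve $b(t)$ of $\zeta$ with $b(0)=1$ is defined. The function $u=\log|b'|^2$ satisfies
$$u_{t\bar t}=2|\chi(\bar X)|^2e^u .$$
By the Ahlfors–Schwarz lemma, $\mathbb C$ has no conformal metric of constant negative curvature. Hence $\rho<\infty$.

The integral curve through $x\in G$ is
$$\Phi(t,x)=x\,b(e^{-f(x)}t).$$
Its largest centered disc of definition thus has radius exactly $\rho/|\zeta(x)|$. By holomorphic dependence on initial conditions, $\Phi$ is holomorphic on the open set $\{|t|\,|\zeta(x)|<\rho\}$.

*Plurisubharmonicity.* Let $\gamma$ be a holomorphic map from a neighborhood of the closed unit disc $\bar D$ to $G$. Let $p$ be a holomorphic polynomial such that
$$|e^{p}|\,|\zeta\circ\gamma|<\rho\quad\text{on }\partial D.\tag{10}$$
We claim that
$$m:=\max_{\bar D}|e^p|\,|\zeta\circ\gamma|\le\rho.$$
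By the harmonic-majorant criterion, this claim, for all $\gamma$ and $p$, implies that $\log|\zeta|$ is plurisubharmonic.

Suppose $m>\rho$, with the maximum attained at $z_0$. For $|t|<\rho/m$, the holomorphic disc
$$\gamma_t(z)=\Phi\bigl(te^{p(z)},\gamma(z)\bigr)$$
is defined on a neighborhood of $\bar D$. By (10), the same formula defines a holomorphic map near the compact set $\{|t|\le1\}\times\partial D$. So the boundaries $\gamma_t(\partial D)$ lie in a fixed compact set, and $|\gamma_t'|\le C$ on $\partial D$ with $C$ independent of $t$.

By Lemma 1 and the maximum principle, $|\gamma_t'|\le C$ on all of $\bar D$. A left-invariant metric is complete. Hence the points $\gamma_t(z_0)$, for $|t|<\rho/m$, lie in a compact subset of $G$.

These points form the image of the integral curve $b_0=\Phi(\cdot,\gamma(z_0))$ on its whole maximal centered disc, say of radius $r$. Thus $|\zeta\circ b_0|$ is bounded. For small $\varepsilon>0$, the map $\Phi(\varepsilon t,b_0(t))$ is then defined for all $|t|<r$. Near $0$ it equals $b_0((1+\varepsilon)t)$, so it extends $b_0$ to the disc of radius $(1+\varepsilon)r$. This contradicts the maximality of $r$ and proves the claim. ∎

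## 5. Flatness of invariant metrics

Proposition 3 controls only the lines in $V$. A priori, $V$ could still have composition factors of positive degree, and a root of positive degree need not occur in $V$ at all. We use the lattice to exclude such roots.

Let $\mathfrak n$ be the nilradical of $\mathfrak g$. List its lower central series in increasing order:
$$0=\mathfrak n_0\subset\mathfrak n_1\subset\dots\subset\mathfrak n_s=\mathfrak n,\qquad[\mathfrak n,\mathfrak n_i]=\mathfrak n_{i-1}.$$
These are ideals of $\mathfrak g$. Since $\mathfrak g'\subset\mathfrak n$, the algebra $\mathfrak g$ acts on each layer $\mathfrak n_i/\mathfrak n_{i-1}$ by commuting operators.

If $G$ has a lattice $\Gamma$, then
$$\operatorname{tr}\bigl(\operatorname{ad}x\mid\mathfrak n_i/\mathfrak n_{i-1}\bigr)=0\qquad(x\in\mathfrak g,\ 1\le i\le s).\tag{11}$$
This is classical. By theorems of Mostow and Malcev, $\Gamma$ meets the nilradical, and each term of its lower central series, in a lattice [Ra, Chapters II–III]. Hence $\operatorname{Ad}\Gamma$ preserves a lattice in each layer. The homomorphism $\log|\det\operatorname{Ad}|:G\to\mathbb R$ of that layer therefore vanishes on the cocompact subgroup $\Gamma$, and so vanishes identically.

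**Theorem 4.** *Let $\mathfrak g$ be solvable and satisfy (11). Every left-invariant Hermitian metric with $H\le0$ is Chern flat. Moreover, $V$ has a unitary basis of eigenvectors $X_j$ with $E_{X_j}X_j=0$.*

*Proof.*

**Step 1: a splitting of $V$.**

Let $V_0$ be the span of all eigenvectors whose weight has degree zero, and let $V_1=V_0^\perp$. By Proposition 3, $V_0$ is preserved by every $E_Y$ and every $E_Y^*$. Thus $V=V_0\oplus V_1$ as modules, and every eigenvector in $V_1$ has negative degree. It follows that

> $(*)$ If all composition factors of a module $W$ have degree $\ge0$, then every module map $W\to V$ takes values in $V_0$.

Indeed, a nonzero image in $V_1$ would contain an eigenvector, and $W$ would have a composition factor of negative degree.

**Step 2: every root has degree zero.**

We show by induction on $i$ that the roots occurring in $\mathfrak n_{i,\mathbb C}$ have degree zero. Assume this for $i-1$, and suppose that a root $\chi$ of the $i$-th layer has $\deg\chi>0$.

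Since $\mathfrak g$ acts on the layer by commuting operators, there is an ideal
$$W=\mathfrak n_{i-1,\mathbb C}\oplus\mathbb Cw\subset\mathfrak n_{i,\mathbb C}$$
of $\mathfrak g_{\mathbb C}$ such that the action on $W/\mathfrak n_{i-1,\mathbb C}$ is by $\chi$. By (6) and the induction hypothesis, the eigenvalues of $\operatorname{ad}a$ on $\mathfrak n_{i-1,\mathbb C}$ are purely imaginary, whereas $\operatorname{Re}\chi(a)>0$. So $\chi(a)$ is a simple eigenvalue of $\operatorname{ad}a$ on $W$, and we may choose $w$ with
$$[a,w]=\chi(a)w.$$

We claim that $w\in\bar V$. By $(*)$, the projection $W\to V$ has image in $V_0$. Its kernel is $U=W\cap\bar V$. All composition factors of $W/U$ have degree zero, so $W/\mathfrak n_{i-1,\mathbb C}$ is not a quotient of $W/U$. That is,
$$U\not\subset\mathfrak n_{i-1,\mathbb C}.\tag{12}$$

Next we show that $U$ is an ideal of $\mathfrak g_{\mathbb C}$. Let $\bar Y\in U$.

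- Since $W$ is an ideal, $E_YV\subset W^{1,0}\subset V_0$. As $E_Y$ also preserves $V_1$, it vanishes on $V_1$.
- On $V_0$ the operator $E_Y$ is diagonalizable. It is also nilpotent, because $\bar Y\in\mathfrak n_{\mathbb C}$. So it vanishes on $V_0$.

Thus $E_Y=0$, which gives $[\bar Y,\mathfrak g_{\mathbb C}]\subset\bar V\cap W=U$.

In particular, $\operatorname{ad}a$ preserves $U$. By (12), it has the eigenvalue $\chi(a)$ on $U$. This eigenvalue is simple on $W$, so $w\in U\subset\bar V$, as claimed.

Since $a$ is real and $\deg\bar\chi=\deg\chi>0$, the same argument applies to $\bar\chi$, $\bar W$ and $\bar w$. It gives $\bar w\in\bar V$. Then $w\in V\cap\bar V=0$, a contradiction.

So all roots of the $i$-th layer have degree $\le0$. By (6) and (11), their degrees, counted with multiplicity, sum to zero. Hence they all vanish, which completes the induction. The roots on $\mathfrak g/\mathfrak n$ are zero, so every root has degree zero.

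**Step 3: the curvature vanishes.**

By Step 2 and Proposition 3, the orthogonal complement of any eigenvector is a submodule. Applying Lie's theorem repeatedly, we get a unitary basis of eigenvectors $X_j$, with weights $\chi_j$. By Proposition 3, $E_{X_j}X_j=0$.

All $E_Y$ are diagonal in this basis. So (3) gives
$$R(Y,\bar Y)X_j=F_{\chi_j}(Y)X_j .$$
Also $F_{\chi_j}(X_k)=0$ for all $j,k$, because $E_{X_k}X_k=0$. For $Y=\sum y_kX_k$ we can therefore write
$$F_{\chi_j}(Y)=\sum_{k\ne l}F_{jkl}\,y_k\bar y_l,\qquad
R(Y,\bar Y,Y,\bar Y)=\sum_j\sum_{k\ne l}F_{jkl}\,|y_j|^2y_k\bar y_l.$$
The last polynomial is nonpositive, and its average over the arguments of $y_1,\dots,y_n$ is zero. It thus vanishes identically. Its monomials are pairwise distinct, so every $F_{jkl}$ is zero. Hence $R=0$. ∎

## 6. Proof of Theorem A

Let $h$ be a Hermitian metric with $H\le0$ on $M=\Gamma\backslash G$. Let $g$ be the invariant metric of Lemma 2, and $\nabla$ its Chern connection. By Theorem 4, $\nabla$ is flat and $\nu=0$. We show that $\nabla h=0$.

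Since $G$ is simply connected, it has a global $\nabla$-parallel $g$-unitary frame $\xi_1,\dots,\xi_n$. These fields are holomorphic, so $[\xi_i,\bar\xi_k]=0$.

Let $\xi$ be a constant linear combination of the $\xi_i$. It has constant $g$-length, and $g$ is complete. Its real and imaginary parts therefore have complete commuting flows, so its holomorphic integral curves are defined on all of $\mathbb C$.

Along such a curve, $|\xi|_h^2$ is subharmonic by Lemma 1. It is bounded, because $h\le Cg$ on the compact manifold $M$. Hence it is constant, and
$$(\nabla_\xi h)(\xi,\bar\xi)=0 .$$
At each point this holds for every tangent vector $\xi$. Polarization gives
$$\nabla_ih_{k\bar l}+\nabla_kh_{i\bar l}=0.\tag{13}$$

We now integrate by parts. For a $(1,0)$-field $Z=\sum z^ie_i$ on $M$,
$$\sum_i\langle\nabla_{e_i}Z,e_i\rangle_g=\sum_ie_i(z^i)-\langle Z,\nu\rangle_g=\sum_ie_i(z^i).$$
This function has integral zero, because left-invariant fields generate right translations, which preserve $dx$. The same holds for $(0,1)$-fields by conjugation. Integration by parts with respect to $\nabla$ thus produces no torsion terms.

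Using (13), two integrations by parts, and $\nabla_i\nabla_{\bar k}=\nabla_{\bar k}\nabla_i$, we obtain
$$
\begin{aligned}
\int_M\sum_{i,k,l}|\nabla_ih_{k\bar l}|^2
&=-\int_M\sum_{i,k,l}\nabla_ih_{k\bar l}\,\overline{\nabla_kh_{i\bar l}}\\
&=\int_M\sum_{i,k,l}\nabla_i\nabla_{\bar k}h_{k\bar l}\;\overline{h_{i\bar l}}\\
&=-\int_M\sum_l\Bigl|\sum_k\nabla_{\bar k}h_{k\bar l}\Bigr|^2\le0 .
\end{aligned}
$$
All these expressions are contractions with $g$, and so are globally defined on $M$.

Thus $\nabla^{1,0}h=0$, and since $h$ is Hermitian, $\nabla h=0$. The connection $\nabla$ preserves $h$ and has $(0,1)$-part $\bar\partial$. It is therefore the Chern connection of $h$, and $h$ is Chern flat.

If $G$ is nilpotent, each $E_Y$ is nilpotent. It is also diagonalizable by Theorem 4, so $E_Y=0$. By (2), $[\bar V,V]=0$, which says that $(G,J)$ is a complex Lie group. ∎

## 7. Proof of Theorem B

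We use the maximum principle on the projectivized tangent bundle. This is a standard device for holomorphic sectional curvature, used for example by X. Yang [Ya].

Call a nonzero $\alpha\in V^*$ an *eigenform of weight $\chi$*, where $\chi$ is a root, if $\alpha\circ E_Y=\chi(\bar Y)\alpha$ for all $Y$. As a left-invariant $(1,0)$-form it satisfies $\bar\partial_{\bar Y}\alpha=-\chi(\bar Y)\alpha$. Hence $e^{f_\chi}\alpha$ is holomorphic on $G$.

**Lemma 5.** *Suppose there are eigenforms $\alpha_1,\dots,\alpha_r$, $r\ge1$, of weights $\chi_j$, and numbers $m_j>0$, such that $\sum m_j\operatorname{Re}\chi_j=0$ on $\mathfrak g$. Then $M$ has no Hermitian metric with $H>0$.*

*Proof.* Normalize $\sum m_j=1$, and put
$$\Psi(v)=\prod_j|\alpha_j(v)|^{2m_j}=\prod_j|e^{f_{\chi_j}}\alpha_j(v)|^{2m_j}.$$
The first expression shows that $\Psi$ descends to $T^{1,0}M$. The second shows that $\log\Psi$ is pluriharmonic where $\Psi>0$.

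Let $h$ be any Hermitian metric on $M$. The continuous function $\Psi(v)/|v|_h^2$ attains a positive maximum at some $h$-unit vector $v_0$. Choose a holomorphic germ $\gamma$ with $\gamma'(0)=v_0$ and $\nabla^h_t\gamma'(0)=0$. Then $\partial_t|\gamma'|_h^2$ vanishes at $0$, and (1) gives
$$0\ge\partial_t\partial_{\bar t}\log\frac{\Psi(\gamma')}{|\gamma'|_h^2}\bigg|_{t=0}=H_h(v_0).\qquad∎$$

It remains to check the hypothesis of Lemma 5 in the three cases.

**(a)** Lie's theorem provides an eigenform, and every root is purely imaginary on $\mathfrak g$.

**(b)** The image of $\mathfrak g'_{\mathbb C}$ in $V$ is a proper subspace containing every $E_YZ$. Any nonzero form that annihilates it is an eigenform of weight $0$.

**(c)** By (b), we may assume that $\mathfrak g'_{\mathbb C}\to V$ is onto, that is,
$$\bar V+\mathfrak g'_{\mathbb C}=\mathfrak g_{\mathbb C}.\tag{14}$$
Since $\mathfrak g'$ is abelian, $\mathfrak g$ acts on it by commuting operators. Let $\mathfrak g'_{\mathbb C}=\bigoplus_\chi\mathfrak a_\chi$ be the decomposition into generalized weight spaces.

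By (14), distinct roots have distinct restrictions to $\bar V$. Hence $V=\bigoplus_\chi V_\chi$ as modules, where $V_\chi$ is the image of $\mathfrak a_\chi$. Each nonzero $V_\chi$ yields an eigenform of weight $\chi$.

If $\mathfrak a_\chi\ne0$, then $V_\chi$ and $V_{\bar\chi}$ cannot both vanish. Otherwise $\mathfrak a_\chi$ and its conjugate $\mathfrak a_{\bar\chi}$ would both lie in $\bar V$, and $\mathfrak a_\chi\subset V\cap\bar V=0$. So for each such $\chi$ there is an eigenform whose weight has the same real part as $\chi$ on $\mathfrak g$.

Finally, unimodularity gives, for every $x\in\mathfrak g$,
$$\sum_\chi(\dim\mathfrak a_\chi)\operatorname{Re}\chi(x)=\operatorname{tr}(\operatorname{ad}x\mid\mathfrak g')=\operatorname{tr}\operatorname{ad}x=0 .$$
Lemma 5 now applies with $m_\chi=\dim\mathfrak a_\chi$. This proves Theorem B. ∎

Corollary C follows at once from Theorems A and B.
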